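\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newcommand{\gln}{\mathbf{gl}_n}
\newcommand{\n}{\mathbf{n}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\U}{\operatorname{U}}
\newcommand{\Uh}{\bar{\mathrm{U}}(\h)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ab}{\bar{\mathcal{A}}}
\newcommand{\Zb}{\bar{\mathrm{Z}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\tl}{\tilde{\lambda}}
\newcommand{\tm}{\tilde{\mu}}
\newcommand{\done}{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\bf Casimir operator, norms of highest weight vectors\\[.2em] and Pieri rule}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Khoroshkin and Ogievetsky found product formulas for the contravariant form on the polynomial modules over two reduction algebras of $\gln$, and for the norms of the corresponding highest weight vectors. We give a short proof of these formulas, the same for commuting and anticommuting variables. It reads the product off a first order recursion supplied by the quadratic Casimir operator.
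\end{abstract}

\section{Introduction}
The contravariant form decides which irreducible summands occur in the tensor product of a finite-dimensional irreducible $\gln$-module with a symmetric or exterior power of $\mathbb{C}^n$. Every monomial gives a candidate for a highest weight vector, and the candidate is nonzero exactly when its norm is. Khoroshkin and Ogievetsky \cite{KO} computed these norms for all non-singular weights, as values of a contravariant form on a reduction algebra, and deduced the Pieri rules. In this paper we reprove their result, stated below as Proposition \ref{main}. For dominant weights the squared norms are, up to factorials, squares of Clebsch--Gordan coefficients of the unitary group; see \cite{BL} for early product formulas for such coefficients.

There are two proofs in \cite{KO}. The first follows Khoroshkin and Nazarov \cite{KN} and expresses the form through the Zhelobenko automorphism of the longest element of the Weyl group. The second uses the defining relations of the reduction algebras and the covariance of the form under Zhelobenko automorphisms. The shortest earlier route known to us is a variant of the first. One identifies the form with the shifted extremal projector, see \cite[Section 3.5]{KO} and Mudrov \cite{M}, and multiplies the eigenvalues of its factors. This needs the factorization of the projector along a normal ordering of the roots, a proof that the shift can be made factor by factor, and a hypergeometric summation in rank one.

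The proof below uses none of these tools. We work in a finite-dimensional module, where the extremal projector is an orthogonal projection and hence a residue of the resolvent of the Casimir operator. Certain matrix elements of the resolvent satisfy a first order scalar recursion. Its solution is the factor by which the squared norm changes when the monomial is multiplied by a variable. All other weights are reached by Zariski density. About the extremal projector we quote only the facts needed to state the result.

Several ingredients have a history. Splitting a vector operator by means of the Casimir operator is the method of characteristic identities \cite{G,IWG}. For the constant monomial, our linear system \eqref{system} is essentially the triangular system of Perelomov and Popov \cite{PP}. Hartwig \cite[Lemma 3.2]{H} derives a similar system from the Casimir element to find structure constants of reduction algebras. Induction on the degree of the monomial also occurs in \cite[Appendix B]{KO}, and Sections \ref{secirr} and \ref{secpieri} follow \cite[Section 4]{KO}. Our contribution is the direct calculation of the norms in Lemmas \ref{one} and \ref{two}.

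Section 2 contains the definitions. In Section 3 we state the result and calculate the norms for dominant weights. Section 4 passes to the remaining weights and to the reduction algebras, and ends with the Pieri rules.

\section{Tensor products and reduction algebras}
\subsection{Polynomial modules}
Let $e_{ij}$ be the matrix units of $\gln=\n_-+\h+\n_+$, where $\n_+$ is spanned by the $e_{ij}$ with $i<j$. Weights are vectors in $\mathbb{C}^n$, whose standard basis is $\epsilon_1,\dots,\epsilon_n$. Put $\tl_i=\lambda_i-i$ and $\tl_{ij}=\tl_i-\tl_j$. A weight $\lambda$ is \emph{non-singular} if no $\tl_{ij}$ with $i<j$ is a negative integer. It is \emph{dominant} if all these numbers are positive integers.

Let $F=\bigoplus_mF^m$ be the algebra of polynomials in $x_1,\dots,x_n$, graded by degree. The variables either commute ($\kappa=1$) or anticommute ($\kappa=-1$), and the derivatives satisfy $\partial_ix_j-\kappa x_j\partial_i=\delta_{ij}$. An \emph{exponent} is an element $\nu$ of $\ZZ_{\ge0}^n$ if $\kappa=1$, and of $\{0,1\}^n$ if $\kappa=-1$. We declare the monomials $x^\nu=x_1^{\nu_1}\cdots x_n^{\nu_n}$ to be orthogonal, with $(x^\nu,x^\nu)=\nu!=\nu_1!\cdots\nu_n!$.

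Let $M$ be any $\gln$-module generated by a highest weight vector $1_\mu$ of weight $\mu$, for instance the Verma module or its irreducible quotient $L_\mu$. It carries the contravariant form, the symmetric bilinear form with $(1_\mu,1_\mu)=1$ for which $e_{ij}$ is adjoint to $e_{ji}$. Put
\[
W=F\otimes M,\qquad v_\nu=x^\nu\otimes1_\mu ,
\]
and give $W$ the product form. The Lie algebra $\gln$ acts on $W$ by $E_{ij}=x_i\partial_j\otimes1+1\otimes e_{ij}$. From now on $\n_\pm$, $\h$ and the weight spaces $W_\lambda$ refer to this action. Writing $^*$ for the adjoint, we have for both values of $\kappa$
\begin{equation}\label{rel}
x_i^*=\partial_i,\qquad E_{ij}^*=E_{ji},\qquad
[E_{ab},x_j]=\delta_{bj}x_a,\qquad [E_{ab},\partial_j]=-\delta_{aj}\partial_b .
\end{equation}
In particular, the space $W^\circ$ of $\n_+$-invariant vectors is orthogonal to $\n_-W$.

\subsection{Extremal projector}
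The extremal projector \cite{AST,Zh} is a series
\begin{equation}\label{series}
P=1+\sum_rd_rf_rg_r\qquad\text{with}\qquad \n_+P=0=P\n_- .
\end{equation}
Here $f_r\in\U(\n_-)$ and $g_r\in\U(\n_+)$ have opposite nonzero weights, each weight occurs finitely often, and the $d_r$ are rational functions on $\h^*$, regular at non-singular weights. Thus for non-singular $\lambda$ the series acts on $W_\lambda$ as the projection onto $W^\circ_\lambda$ along $(\n_-W)_\lambda$. When $\mu+\nu$ is non-singular we set
\begin{equation}\label{N}
N_\nu=(Pv_\nu,Pv_\nu)=(Pv_\nu,v_\nu).
\end{equation}
The two expressions agree because $v_\nu-Pv_\nu\in\n_-W$.

\subsection{Reduction algebras}\label{secred}
Let $\A$ be the tensor product of $\U(\gln)$ and the algebra generated by the $x_i$ and $\partial_i$. It has the anti-involution $^*$ given by \eqref{rel}. Inverting all $E_{ii}-E_{jj}+k$ with $i\ne j$, $k\in\ZZ$, in $\U(\h)$ and in $\A$ gives rings $\Uh\subset\Ab$. The reduction algebra is
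\[
\Zb=\Ab/(\n_-\Ab+\Ab\n_+),\qquad a\diamond b=aPb .
\]
We write $:\!a\!:$ for the class of $a$. The contravariant form $\langle a,b\rangle$ of $a,b\in\Zb$ is defined as the element of $\Uh$ congruent to $a^*\diamond b$ modulo
\[
I=\sum_ix_i\diamond\Zb+\sum_i\Zb\diamond\partial_i .
\]
It descends to the polynomial module $\Zb/\sum_i\Zb\diamond\partial_i$.

Such an element exists. Indeed, by \eqref{rel} and \eqref{series} the product $a\diamond\partial_i$ has the form $a\partial_i+\sum_{j>i}a_j\partial_j$. By descending induction on $i$, the space $I$ contains the classes of all $a\partial_i$, and so, applying $^*$, of all $x_ia$. These classes together with $\Uh$ span $\Zb$, by the Poincar\'e--Birkhoff--Witt theorem. Uniqueness follows from the evaluation in Section \ref{secgen}.

\section{Contravariant forms}
\subsection{Product formula}
For an exponent $\nu$ define a rational function of $\mu$ by
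\begin{equation}\label{Phi}
\Phi_\nu(\mu)=\nu!\,\prod_{i<j}\ \prod_{s=1}^{\nu_j}
\left(1-\frac{1+\kappa\nu_i}{\tl_{ij}+s}\right),\qquad\lambda=\mu+\nu .
\end{equation}
It is regular wherever $\lambda$ is non-singular.

\begin{proposition}[{\cite[Sections 3.5, 4.1, 4.2]{KO}}]\label{main}\
\begin{itemize}
\item[(i)] If $\mu+\nu$ is non-singular, then $(Pv_\nu,Pv_\nu)=\Phi_\nu(\mu)$.
\item[(ii)] In the reduction algebra, $\langle\,:\!x^\nu\!:\,,\,:\!x^{\nu'}\!:\,\rangle=\delta_{\nu\nu'}\,\Phi_\nu$.
\item[(iii)] Let $\lambda$ be non-singular. If $\nu=\lambda-\mu$ is an exponent, then $Pv_\nu$ spans $W^\circ_\lambda$; otherwise $W^\circ_\lambda=0$. For $M=L_\mu$ the vector $Pv_\nu$ is nonzero if and only if $\Phi_\nu(\mu)\ne0$.
\end{itemize}
\end{proposition}

In \cite{KO} the function $\Phi_\nu$ is written, for $\kappa=1$ and $\kappa=-1$ respectively, as
\[
\nu!\,\prod_{i<j}\frac{(\tm_{ij}-\nu_j)^{\uparrow\nu_i+1}}{\tm_{ij}^{\,\uparrow\nu_i+1}}
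\qquad\text{and}\qquad
\prod_{i<j}\left(\frac{\tm_{ij}-\nu_j}{\tm_{ij}}\right)^{1-\nu_i},
\]
where $z^{\uparrow a}=z(z+1)\cdots(z+a-1)$. To compare, put $z=\tm_{ij}-\nu_j$. For $\kappa=1$ the pair $(i,j)$ contributes to \eqref{Phi} the factor
\begin{equation}\label{pair}
\frac{z^{\uparrow\nu_j}}{(z+\nu_i+1)^{\uparrow\nu_j}}
=\frac{z^{\uparrow\nu_i+1}}{(z+\nu_j)^{\uparrow\nu_i+1}} ;
\end{equation}
both cross products here equal $z^{\uparrow\nu_i+\nu_j+1}$. For $\kappa=-1$ the pair contributes to either expression $1-1/\tm_{ij}$ if $(\nu_i,\nu_j)=(0,1)$, and $1$ otherwise.

\subsection{Calculation for dominant weights}\label{secdom}
In this subsection $\mu\in\ZZ^n$ is dominant and $M=L_\mu$. We may then work over $\mathbb{R}$. The modules $F^m\otimes L_\mu$ are finite-dimensional and the form is positive definite. On the spaces of dominant weight, $P$ is the orthogonal projection onto $W^\circ$. A reader interested only in finite-dimensional modules can take this as the definition of $P$ and ignore \eqref{series}.

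In the two lemmas $\nu$ and $\nu+\epsilon_k$ are exponents, and the weights $\lambda=\mu+\nu$ and $\lambda+\epsilon_k$ are dominant. We write
\[
v=v_\nu,\qquad u=Pv,\qquad m_j=1+\kappa\nu_j,\qquad\text{so that}\quad\partial_jx_jv=m_jv .
\]

\begin{lemma}\label{one}
If $\nu_j=0$ for all $j>k$, then $N_{\nu+\epsilon_k}=(Px_ku,x_kv)$.
\end{lemma}
{\it Proof.} Put $u'=Px_kv=\pm Pv_{\nu+\epsilon_k}$. The last $n-k$ coordinates of any weight of $W$ have sum at least $\mu_{k+1}+\dots+\mu_n$, and the weight of $u'$ attains this bound. Hence $\partial_bu'=0$ for $b>k$. By \eqref{rel}, the vector $\partial_ku'$ is then $\n_+$-invariant, so it has the same scalar product with $v$ as with $u$. Therefore
\[
N_{\nu+\epsilon_k}=(u',x_kv)=(\partial_ku',v)=(\partial_ku',u)=(Px_kv,x_ku).
\]
Since $P$ is self-adjoint, this is the claim.\done

\begin{lemma}\label{two}
We have
\[
(Px_ku,x_kv)=m_kN_\nu\prod_{j<k}\left(1-\frac{m_j}{\tl_{jk}}\right).
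\]
\end{lemma}
{\it Proof.} The operator $D=\sum_{a<b}E_{ba}E_{ab}=\sum_{a<b}E_{ab}^*E_{ab}$ is self-adjoint with kernel $W^\circ$. So on $W_{\lambda+\epsilon_k}$
\begin{equation}\label{limit}
P=\lim_{t\to0}\,t\,(t+D)^{-1}.
\end{equation}
The Casimir operator
\[
C=D+\tfrac12\sum_a(E_{aa}-a)^2-c
\]
commutes with $\gln$, since it differs by a constant from $\frac12\sum_{a,b}E_{ab}E_{ba}-\frac{n+1}2\sum_aE_{aa}$. Choose $c=\frac12\sum_a\tl_a^2+\tl_k+\frac12$. Then $C=D+\tl_{jk}$ on $W_{\lambda+\epsilon_j}$ for every $j$.

For small $t>0$ the operator $t+C$ is invertible on the finite-dimensional module $F^{m}\otimes L_\mu$ containing the vectors $x_ju$. Put
\[
w_j=(t+C)^{-1}x_ju,\qquad y_j=(w_j,x_jv).
\]
For $a<b$ we have $E_{ab}x_ju=\delta_{bj}x_au$, and hence $E_{ab}w_j=\delta_{bj}w_a$. The equation $(t+C)w_j=x_ju$ thus reads
\[
(t+\tl_{jk})\,w_j+\sum_{i<j}E_{ji}w_i=x_ju .
\]
Take the scalar product with $x_jv$. On the right we get $(u,\partial_jx_jv)=m_jN_\nu$. On the left we use $E_{ij}x_jv=x_i\partial_jx_jv=m_jx_iv$, which holds for $i<j$ because $e_{ij}1_\mu=0$. The result is
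\begin{equation}\label{system}
(t+\tl_{jk})\,y_j=m_jr_j,\qquad\text{where}\quad r_j=N_\nu-y_1-\dots-y_{j-1}.
\end{equation}
Now $r_1=N_\nu$, and for $j<k$
\[
r_{j+1}=r_j-y_j=r_j\left(1-\frac{m_j}{t+\tl_{jk}}\right).
\]
So \eqref{system} for $j=k$ gives
\[
t\,y_k=m_kN_\nu\prod_{j<k}\left(1-\frac{m_j}{t+\tl_{jk}}\right).
\]
Let $t\to0$. The left side tends to $(Px_ku,x_kv)$ by \eqref{limit}, and on the right all $\tl_{jk}$ are positive.\done

\begin{corollary}\label{dom}
If $\mu\in\ZZ^n$ and $\lambda=\mu+\nu$ are dominant and $M=L_\mu$, then $N_\nu=\Phi_\nu(\mu)$.
\end{corollary}
{\it Proof.} Start from $N_0=1$ and multiply $\nu_1$ times by $x_1$, then $\nu_2$ times by $x_2$, and so on. The weights along the way are
\[
(\lambda_1,\dots,\lambda_{k-1},\lambda_k-s,\mu_{k+1},\dots,\mu_n),\qquad 0\le s\le\nu_k .
\]
They are dominant, since $\lambda_{k-1}\ge\lambda_k-s\ge\mu_{k+1}$. By Lemmas \ref{one} and \ref{two}, the step from $s$ to $s-1$ multiplies the squared norm by
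\[
\bigl(1+\kappa(\nu_k-s)\bigr)\prod_{j<k}\left(1-\frac{1+\kappa\nu_j}{\tl_{jk}+s}\right).
\]
For both values of $\kappa$ the first factor equals $\nu_k-s+1$. The product over all $k$ and $1\le s\le\nu_k$ is \eqref{Phi}.\done

\section{Continuation and specializations}
\subsection{Non-singular weights}
{\it Proof of Proposition \ref{main}(i).} Let $M$ be any highest weight module. For $g\in\U(\n_+)$ we have $gv_\nu=gx^\nu\otimes1_\mu$. So \eqref{series} and \eqref{N} give
\[
N_\nu=\nu!+\sum_rd_r(\mu+\nu)\,(g_rx^\nu,f_r^*x^\nu).
\]
The sum is finite, and the scalar products in it, taken in $F$, depend neither on $\mu$ nor on $M$. Thus $N_\nu$ is the value of a single rational function of $\mu$, regular wherever $\mu+\nu$ is non-singular. By Corollary \ref{dom} this function agrees with $\Phi_\nu$ at all $\mu\in\ZZ^n$ whose differences $\mu_i-\mu_{i+1}$ are large enough. These points are Zariski dense, so the two functions coincide.\done

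\subsection{Generic weights}\label{secgen}
{\it Proof of Proposition \ref{main}(ii).} Take $\mu$ with $\mu_i-\mu_j\notin\ZZ$ for $i\ne j$. Then $\Ab$ acts on $W$, and all weights of $W$ are non-singular. The vector $v_0=1\otimes1_\mu$ is killed by $\n_+$ and by the $\partial_i$, so it is orthogonal to $\n_-W$ and to the $x_iW$. Hence the functional $a\mapsto(av_0,v_0)$ is defined on $\Zb$ and vanishes on $I$. On $\Uh$ it is evaluation at $\mu$. Applying it to $(x^\nu)^*Px^{\nu'}$ and using (i), we get
\[
\langle\,:\!x^\nu\!:\,,\,:\!x^{\nu'}\!:\,\rangle(\mu)=(Pv_{\nu'},v_\nu)=\delta_{\nu\nu'}\,\Phi_\nu(\mu).
\]
An element of $\Uh$ is determined by its values at such $\mu$.\done

\subsection{Irreducible modules}\label{secirr}
{\it Proof of Proposition \ref{main}(iii).} For $i<j$, $f\in F$ and $w\in M$ we have $f\otimes e_{ji}w\equiv-x_j\partial_if\otimes w$ modulo $\n_-W$. Since $M=\U(\n_-)1_\mu$, iteration gives
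\begin{equation}\label{span}
W=F\otimes1_\mu+\n_-W .
\end{equation}
Applying $P$ to the component of weight $\lambda$ proves the first assertion.

The vector $Pv_\nu$ is orthogonal to $\n_-W$ and to all $v_{\nu'}$ with $\nu'\ne\nu$, while $(Pv_\nu,v_\nu)=\Phi_\nu(\mu)$. By \eqref{span}, it lies in the kernel of the form exactly when $\Phi_\nu(\mu)=0$. For $M=L_\mu$ this kernel is zero.\done

\subsection{Pieri rule}\label{secpieri}
Let $\mu$ be dominant and $M=L_\mu$. All weights of $W^\circ$ are then dominant, hence non-singular, so Proposition \ref{main} describes every highest weight vector of $W$ and its norm.

\begin{corollary}
The module $F^m\otimes L_\mu$ is multiplicity free. Its summands are the $L_\lambda$ with $\lambda$ dominant and $\lambda-\mu$ an exponent of degree $m$, subject for $\kappa=1$ to the condition $\mu_i\ge\lambda_{i+1}$ for all $i<n$.
\end{corollary}
{\it Proof.} By complete reducibility and Proposition \ref{main}(iii), it remains to find the zeros of $\Phi_\nu(\mu)$ for dominant $\lambda=\mu+\nu$.

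Let $\kappa=1$. The numerator on the left of \eqref{pair} is the product of the integers $p$ with $\tm_i-\tl_j\le p<\tm_{ij}$. As $\tm_{ij}>0$, it is nonzero exactly when $\tm_i-\tl_j>0$. For fixed $i$ the strongest of these conditions is the one with $j=i+1$, and it says $\mu_i\ge\lambda_{i+1}$.

Let $\kappa=-1$. Each factor of \eqref{Phi} is $1$ or $\tl_{ij}/(\tl_{ij}+1)$, and so is positive.\done

For Young diagrams these conditions say that $\lambda\setminus\mu$ is a horizontal strip of $m$ boxes if $\kappa=1$, and a vertical strip of $m$ boxes if $\kappa=-1$.

\end{document}
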